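\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the existence of nonradial solutions to the critical Neumann problem in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp and Pacella that the problem
\begin{equation*}
-\Delta u=|u|^{2^*-2}u\ \text{ in }\Sigma_\omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Sigma_\omega,
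\end{equation*}
has an antisymmetric least energy solution whenever the symmetric cone $\Sigma_\omega\subset\R^N$, $N\geq3$, has a point of convexity. It suffices that the mean curvature be positive at one boundary point.

Compactness is obtained by cutting a minimizing sequence into three pieces, with no blow-up analysis and no limit measures. The same argument yields their positive nonradial solutions.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $N\geq3$, $2^*:=\frac{2N}{N-2}$, and let $\omega$ be a domain in $\Sph^{N-1}$ with nonempty boundary of class $\mathcal{C}^2$. This note concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=|u|^{2^*-2}u&\text{in }\Sigma_\omega,\\
\quad\frac{\partial u}{\partial\nu}=0&\text{on }\partial\Sigma_\omega,
\end{cases}
\end{equation}
where $\Sigma_\omega:=\{tx:x\in\omega,\ t>0\}$.

The bubbles centered at the vertex solve \eqref{eq:problem} in every cone, and Lions, Pacella and Tricarico \cite{lpt} proved that they have least energy when the cone is convex. Clapp and Pacella \cite{cp} found nonradial solutions in cones which have a point of convexity. Their main theorem gives a sign-changing solution if $\omega$ is invariant under $(x',x_N)\mapsto(-x',x_N)$. They also obtained a positive nonradial solution if $\omega$ has large enough measure. A spectral condition for symmetry breaking was given later in \cite{cpp}.

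The proof in \cite{cp} analyzes the blow-up of Palais--Smale sequences for a mixed problem in a truncated cone. It distinguishes five locations of the concentration point, and it uses the Pohozhaev identity, unique continuation, extension operators and a nonexistence theorem in the half-space. The required energy estimate is quoted from Adimurthi and Mancini \cite{am}. For positive solutions, Nazarov and Rastegaev \cite{nr} gave a more direct proof, which also covers the $p$-Laplacian. They place half of the mass of a minimizing sequence in the unit ball and apply a version of Lions' concentration-compactness lemma \cite{lions} for measures on the compactified cone. Using the estimates of \cite{dn}, they also noted that a point of positive mean curvature suffices in that case.

Our purpose is to prove the existence theorems of \cite{cp} by elementary means. We normalize a minimizing sequence as in \cite{nr}, and cut it into an inner piece, an outer piece, and a middle piece around the unit sphere. The middle piece stays away from the vertex and from infinity, so it satisfies a Sobolev inequality with a better constant. If the weak limit were zero, this piece would disappear, and each of the other two would carry half of the mass. That costs too much energy. The symmetry enters this argument only through the value of the better constant. We also prove the energy estimate, by one computation for all $N\geq3$. The main result is Theorem \ref{thm:nodal}, and positive solutions are treated in Section \ref{sec:positive}. We do not need, and do not recover, the description in \cite{cp} of minimizing sequences at the threshold level.

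Several ideas are borrowed. Dietze and Nam \cite{dietzenam} excluded a zero weak limit for the Sobolev quotient in $\R^N$ by applying the IMS localization formula across many disjoint shells. Here, because of the better constant, one shell is enough. Lemma \ref{lem:annulus} is a version of an inequality of Cherrier \cite{ch}, and the passage from a nonzero weak limit to a minimizer is due to Lieb \cite{lieb}. Testing with a bubble at a point of positive mean curvature goes back to \cite{am,wang}, truncating it by subtracting a constant is a classical device, and the odd pair of test functions and the comparison with the radial level come from \cite{cp}. The existence proof itself relies only on the Sobolev and Rellich embedding theorems, the sharp Sobolev inequality in $\R^N$, and the Brezis--Lieb lemma.

\section{A sign-changing solution of least energy}\label{sec:nodal}

We write $\Sigma:=\Sigma_\omega$, $u^\pm:=\max\{\pm u,0\}$ and $B_r:=B_r(0)$. The norm of $L^p(\Sigma)$ is denoted by $|\cdot|_p$. For $u$ in $D^{1,2}(\Sigma):=\{u\in L^{2^*}(\Sigma):|\nabla u|\in L^2(\Sigma)\}$ we set
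$$\|u\|^2:=\int_\Sigma|\nabla u|^2\qquad\text{and, if }u\neq0,\qquad Q(u):=\frac{\|u\|^2}{|u|_{2^*}^2}.$$
The dilations $u_t(x):=t^{(N-2)/2}u(tx)$ preserve $\|u\|$ and $|u|_{2^*}$.

Let $S$ be the infimum of the corresponding quotient on $D^{1,2}(\R^N)$. By \cite{aubin,talenti}, the bubbles
$$U_\eps(y):=a_N\left(\frac{\eps}{\eps^2+|y|^2}\right)^{\frac{N-2}{2}},\qquad a_N:=(N(N-2))^{\frac{N-2}{4}},$$
satisfy $\int_{\R^N}|\nabla U_\eps|^2=\int_{\R^N}U_\eps^{2^*}=S^{N/2}$. Even reflection shows that the quotient in the half-space $\R^N_+$ is at least $S_+:=2^{-2/N}S$.

Let $\varrho\neq\mathrm{id}$ be a linear isometry of $\R^N$ with $\varrho^2=\mathrm{id}$; the one in \cite{cp} is $\varrho(x',x_N)=(-x',x_N)$. Whenever $\varrho$ appears, we assume that $\varrho\omega=\omega$. A function $u$ is \textbf{$\varrho$-equivariant} if $u\circ\varrho=-u$, and $D^{1,2}_\varrho(\Sigma)$ is the subspace of such functions in $D^{1,2}(\Sigma)$. To treat both kinds of solutions at once, we let
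\begin{equation}\label{eq:cases}
(X,T):=(D^{1,2}(\Sigma),\,S_+)\qquad\text{or}\qquad(X,T):=(D^{1,2}_\varrho(\Sigma),\,S),
\end{equation}
and define
$$\mu(X):=\inf_{u\in X\smallsetminus\{0\}}Q(u).$$
In both cases $X$ is stable under dilations and under multiplication by radial Lipschitz functions which are constant outside a ball.

Solutions are understood in the weak sense, as critical points in $D^{1,2}(\Sigma)$ of $J(u):=\frac12\|u\|^2-\frac1{2^*}|u|_{2^*}^{2^*}$. On the Nehari manifold $\{u\neq0:\|u\|^2=|u|_{2^*}^{2^*}\}$ we have $J=\frac1NQ^{N/2}$. So a \textbf{least energy solution in $X$} is a nontrivial solution $w\in X$ with $Q(w)=\mu(X)$. In the notation of \cite{cp}, $\frac1N\mu(X)^{N/2}$ is $c_{\Sigma_\omega}$ or $c^\varrho_{\Sigma_\omega}$, and $\frac1NT^{N/2}$ is $\frac12c_\infty$ or $c_\infty$, respectively.

We shall use two elementary tools. The first one is localization. Let $\eta_1,\dots,\eta_n$ be bounded Lipschitz functions with $\sum_j\eta_j^2=1$ on an open set $E\subset\Sigma$. Since $\sum_j\eta_j\nabla\eta_j=0$ there, we have the IMS formula
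\begin{equation}\label{eq:ims}
\sum_j|\nabla(\eta_ju)|^2=|\nabla u|^2+u^2\sum_j|\nabla\eta_j|^2\qquad\text{a.e. in }E.
\end{equation}
The triangle inequality in $L^{2^*/2}(E)$, applied to $u^2=\sum_j(\eta_ju)^2$, gives
\begin{equation}\label{eq:triangle}
\left(\int_E|u|^{2^*}\right)^{2/2^*}\leq\sum_j|\eta_ju|_{2^*}^2.
\end{equation}

The second one is flattening. Given $\xi\in\partial\Sigma\smallsetminus\{0\}$, take orthonormal coordinates $y=(y',y_N)$ centered at $\xi$ in which $\Sigma$ is locally $\{y_N>g(y')\}$, with $g\in\mathcal{C}^2$, $g(0)=0$ and $\nabla g(0)=0$. The map $\Phi(y):=(y',y_N+g(y'))$ has Jacobian $1$. For small $\delta>0$, the functions $u\in D^{1,2}(\Sigma)$ vanishing outside $\Phi(B_\delta)$ correspond, through $v=u\circ\Phi$, to the functions $v\in D^{1,2}(\R^N_+)$ vanishing outside $B_\delta$. Viewing $\nabla g$ as a vector in $\R^{N-1}\times\{0\}$, we have
\begin{equation}\label{eq:flat}
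|u|_{2^*}^{2^*}=\int_{B_\delta\cap\R^N_+}|v|^{2^*},\qquad\|u\|^2=\int_{B_\delta\cap\R^N_+}|\nabla v-(\partial_Nv)\nabla g|^2.
\end{equation}

The next lemma is well known; cf.\ \cite{lpt}. It implies that $X$ is a Hilbert space with the norm $\|\cdot\|$.

\begin{lemma}\label{lem:sobolev}
$\mu(X)>0$.
\end{lemma}

\begin{proof}
Each point of $\omega$ lies in an open geodesic ball $\beta\subset\omega$ of a fixed radius less than $\pi/2$. As $\Sigma_\beta$ is a convex cone, $x+\Sigma_\beta\subset\Sigma$ for $x\in\Sigma_\beta$. Thus $\Sigma$ satisfies the cone condition, and the Sobolev embedding theorem \cite[Theorem 4.12]{af} gives $|f|_{2^*}^2\leq C(\|f\|^2+|f|_2^2)$ for $f\in H^1(\Sigma)$. Replacing $f$ by $f_t$ and letting $t\to\infty$ removes the last term. For $u\in X$, take $f=(|u|-m)^+\in H^1(\Sigma)$ and let $m\downarrow0$.
\end{proof}

Set $A:=\{x\in\Sigma:\frac12<|x|<2\}$.

\begin{lemma}\label{lem:annulus}
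For each $\lambda\in(0,T)$ there is $C>0$ such that
\begin{equation}\label{eq:annulus}
\lambda|u|_{2^*}^2\leq\|u\|^2+C|u|_2^2\qquad\text{for all }u\in X\text{ vanishing outside }A.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=D^{1,2}(\Sigma)$, so that $\lambda<S_+$. Every $\xi\in\overline A$ has a neighborhood $V$ such that $\lambda|u|_{2^*}^2\leq\|u\|^2$ whenever $u\in X$ vanishes outside $V$. For $\xi\in\Sigma$ this holds because $\lambda<S$. For $\xi\in\partial\Sigma$ take $V=\Phi(B_\delta)$ with $\delta$ small: by \eqref{eq:flat},
$$\|u\|^2\geq\Big(1-\sup_{|y'|<\delta}|\nabla g|\Big)^2S_+|u|_{2^*}^2.$$
Cover $\overline A$ by finitely many such neighborhoods $V_j$, and choose $\eta_j\in\mathcal{C}_c^\infty(V_j)$ with $\sum_j\eta_j^2=1$ on $A$. If $u$ vanishes outside $A$, then \eqref{eq:triangle} and \eqref{eq:ims} give
$$\lambda|u|_{2^*}^2\leq\lambda\sum_j|\eta_ju|_{2^*}^2\leq\sum_j\|\eta_ju\|^2\leq\|u\|^2+C|u|_2^2.$$

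If $u$ is $\varrho$-equivariant, then $u^-=u^+\circ\varrho$. Hence $\|u\|^2=2\|u^+\|^2$, $|u|_2^2=2|u^+|_2^2$ and $2^{2/N}|u|_{2^*}^2=2|u^+|_{2^*}^2$. For $\lambda<S$, the first case applied to $u^+$ and $2^{-2/N}\lambda$ gives \eqref{eq:annulus}.
\end{proof}

The following proposition is the core of the proof.

\begin{proposition}\label{prop:attained}
If $\mu(X)<T$, then $\mu(X)$ is attained.
\end{proposition}

\begin{proof}
Write $\mu:=\mu(X)$ and fix $\lambda\in(\mu,T)$. Let $u_k\in X$ satisfy $|u_k|_{2^*}=1$ and $\|u_k\|^2\to\mu$. After dilating each $u_k$, we may assume that
\begin{equation}\label{eq:half}
\int_{\Sigma\cap B_1}|u_k|^{2^*}=\int_{\Sigma\smallsetminus\overline{B}_1}|u_k|^{2^*}=\frac12.
\end{equation}
By Rellich's theorem, a subsequence converges to some $u$ weakly in $X$, strongly in $L^2(A)$ and a.e.\ in $\Sigma$.

We claim that $u\neq0$. Let $\vartheta(x):=\frac\pi2\max\{-1,\min\{1,\log_2|x|\}\}$ and
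$$\eta_1:=(\sin\vartheta)^-,\qquad\eta_2:=\cos\vartheta,\qquad\eta_3:=(\sin\vartheta)^+.$$
These are radial Lipschitz functions with $\eta_1^2+\eta_2^2+\eta_3^2=1$. Moreover, $\eta_1=0$ outside $B_1$, $\eta_3=0$ in $B_1$, and $\eta_2$ and all three gradients vanish a.e.\ in $\Sigma\smallsetminus A$. Put
$$a_k:=|\eta_1u_k|_{2^*}^2,\qquad b_k:=|\eta_2u_k|_{2^*}^2,\qquad c_k:=|\eta_3u_k|_{2^*}^2.$$
Applying \eqref{eq:triangle} to $\Sigma$ and to the two sets in \eqref{eq:half}, we get
\begin{equation}\label{eq:mass}
a_k+b_k+c_k\geq1,\qquad a_k+b_k\geq2^{-2/2^*},\qquad b_k+c_k\geq2^{-2/2^*}.
\end{equation}
Suppose that $u=0$, so that $\int_Au_k^2\to0$. We use the definition of $\mu$ for $\eta_1u_k$ and $\eta_3u_k$, Lemma \ref{lem:annulus} for $\eta_2u_k$, and then \eqref{eq:ims}, to obtain
\begin{equation}\label{eq:energy}
\mu(a_k+b_k+c_k)+(\lambda-\mu)b_k\leq\sum_{j=1}^3\|\eta_ju_k\|^2+o(1)=\mu+o(1).
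\end{equation}
By the first inequality in \eqref{eq:mass}, this forces $b_k\to0$. Adding the other two then gives $a_k+b_k+c_k\geq2^{2/N}-o(1)$, and \eqref{eq:energy} yields $2^{2/N}\mu\leq\mu$. This contradicts Lemma \ref{lem:sobolev} and proves the claim.

Thus $\tau:=|u|_{2^*}^{2^*}\in(0,1]$. As $(u_k)$ is bounded in $L^{2^*}(\Sigma)$ and converges a.e., the Brezis--Lieb lemma \cite{bl} states that $|u_k-u|_{2^*}^{2^*}\to1-\tau$. By weak convergence,
$$\mu=\|u\|^2+\lim_{k\to\infty}\|u_k-u\|^2\geq\mu\left(\tau^{2/2^*}+(1-\tau)^{2/2^*}\right).$$
Since $2/2^*<1$, it follows that $\tau=1$. As $\|u\|^2\leq\mu$, the function $u$ is a minimizer.
\end{proof}

\begin{corollary}\label{cor:solution}
If $\mu(X)<T$, then \eqref{eq:problem} has a least energy solution in $X$. When $X=D^{1,2}(\Sigma)$, it can be taken positive.
\end{corollary}

\begin{proof}
Let $u$ be a minimizer with $|u|_{2^*}=1$. By the Lagrange multiplier rule, $w:=\mu(X)^{(N-2)/4}u$ satisfies
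$$\int_\Sigma\nabla w\cdot\nabla\phi=\int_\Sigma|w|^{2^*-2}w\phi\qquad\text{for all }\phi\in X.$$
If $X=D^{1,2}_\varrho(\Sigma)$, both sides vanish when $\phi\circ\varrho=\phi$. Every function in $D^{1,2}(\Sigma)$ is the sum of such a function and an element of $X$, so $w$ solves \eqref{eq:problem}. If $X=D^{1,2}(\Sigma)$, we may replace $u$ by $|u|$, and then $w>0$ in $\Sigma$ by the strong maximum principle.
\end{proof}

It remains to verify that $\mu(X)<T$.

\begin{definition}
The \textbf{mean curvature} of $\partial\Sigma$ at $\xi\in\partial\Sigma\smallsetminus\{0\}$ is $H(\xi):=\frac1{N-1}\Delta g(0)$, with $g$ as in \eqref{eq:flat}. Following \cite{cp}, $\xi\in\partial\omega$ is a \textbf{point of convexity} if $H(\xi)>0$ and, near $\xi$, the cone lies on the inner side of its tangent hyperplane at $\xi$.
\end{definition}

Only the first of these two conditions will be used.

\begin{lemma}\label{lem:test}
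If $H(\xi)>0$, then for every $r>0$ there is a nontrivial $\varphi\in D^{1,2}(\Sigma)$ which vanishes outside $B_r(\xi)$ and satisfies $Q(\varphi)<S_+$.
\end{lemma}

\begin{proof}
We use \eqref{eq:flat} with a radial function $v$. Write $y=s\theta$, with $s=|y|$ and $\theta$ in the upper hemisphere. Then
$$|\nabla v-(\partial_Nv)\nabla g|^2=|\nabla v|^2\,|\theta-\theta_N\nabla g(s\theta')|^2,$$
and, uniformly in $\theta$ as $s\to0$,
$$|\theta-\theta_N\nabla g(s\theta')|^2=1-2s\sum_{i,j<N}\partial_{ij}g(0)\,\theta_i\theta_j\theta_N+o(s).$$
For $i,j<N$, the average of $\theta_i\theta_j\theta_N$ over the hemisphere is $0$ if $i\neq j$, and is a constant $\sigma_N>0$ if $i=j$. So the last expression has average $1-2\kappa s+o(s)$, where $\kappa:=\sigma_N\Delta g(0)>0$. Fix a small $\delta>0$ such that this average is at most $1-\kappa s$ for $s\leq\delta$ and $\Phi(B_\delta)\subset B_r(\xi)$. If $v\in D^{1,2}(\R^N)$ is radial, nontrivial and vanishes outside $B_\delta$, then the corresponding function $\varphi$ on $\Sigma$ satisfies
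\begin{equation}\label{eq:weighted}
Q(\varphi)\leq2^{-2/N}\,\frac{\int_{B_\delta}(1-\kappa|y|)|\nabla v|^2}{\left(\int_{\R^N}|v|^{2^*}\right)^{2/2^*}}.
\end{equation}

Take $v:=(U_\eps-m_\eps)^+$, where $m_\eps\leq a_N\delta^{2-N}\eps^{(N-2)/2}$ is the value of $U_\eps$ on $\partial B_\delta$. The numerator in \eqref{eq:weighted} is at most $S^{N/2}-M_\eps\eps^{N-2}$, where
$$M_\eps:=\kappa a_N^2(N-2)^2\int_{B_\delta}\frac{|y|^3}{(\eps^2+|y|^2)^N}\,\mathrm{d}y.$$
Since $N\geq3$, the function $|y|^{3-2N}$ is not integrable in $B_\delta$. So $M_\eps\to\infty$ as $\eps\to0$, by monotone convergence.

For the denominator, the convexity of $t\mapsto(t^+)^{2^*}$ gives $v^{2^*}\geq U_\eps^{2^*}-2^*m_\eps U_\eps^{2^*-1}$ in $\R^N$, and $\int_{\R^N}U_\eps^{2^*-1}=\eps^{(N-2)/2}\int_{\R^N}U_1^{2^*-1}<\infty$. As $\int_{\R^N}v^{2^*}\leq S^{N/2}$, we conclude that
$$S\left(\int_{\R^N}v^{2^*}\right)^{2/2^*}\geq\int_{\R^N}v^{2^*}\geq S^{N/2}-C\eps^{N-2},$$
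with $C$ independent of $\eps$. Once $M_\eps>C$, the fraction in \eqref{eq:weighted} is less than $S$.
\end{proof}

The next theorem contains \cite[Theorem 2.8]{cp}.

\begin{theorem}\label{thm:nodal}
Assume that $\varrho\omega=\omega$ and that $H>0$ at some point of $\partial\omega$, as is the case if $\Sigma_\omega$ has a point of convexity. Then $\mu(D^{1,2}_\varrho(\Sigma_\omega))<S$, and \eqref{eq:problem} has a least energy solution in $D^{1,2}_\varrho(\Sigma_\omega)$, which is sign-changing and nonradial.
\end{theorem}

\begin{proof}
The nonempty open subset $\{H>0\}$ of $\partial\Sigma\smallsetminus\{0\}$ is not flat, so it does not lie in a hyperplane, whereas the fixed points of $\varrho$ do. Hence there is $\xi$ with $H(\xi)>0$ and $\varrho\xi\neq\xi$. Let $\varphi$ be given by Lemma \ref{lem:test} with $r=\frac13|\xi-\varrho\xi|$. Then $\varphi$ and $\varphi\circ\varrho$ have disjoint supports, their difference is $\varrho$-equivariant, and
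$$Q(\varphi-\varphi\circ\varrho)=2^{2/N}Q(\varphi)<S.$$
Corollary \ref{cor:solution} provides the solution $w$. Since $w\circ\varrho=-w\neq0$, it takes both signs and cannot be radial.
\end{proof}

\section{A positive solution which is not radial}\label{sec:positive}

We now drop the symmetry assumption, and write $\mu_\omega:=\mu(D^{1,2}(\Sigma_\omega))$ and $\Lambda_\omega:=\Sigma_\omega\cap B_1$. The three statements below contain Theorem 3.3, Theorem 3.6 and Corollary 3.5 of \cite{cp}, respectively.

\begin{theorem}\label{thm:positive}
If $H>0$ at some point of $\partial\omega$, then $\mu_\omega<S_+$ and \eqref{eq:problem} has a positive least energy solution in $D^{1,2}(\Sigma_\omega)$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:test} and Corollary \ref{cor:solution}.
\end{proof}

A radial function in $D^{1,2}(\Sigma_\omega)$ is the restriction of a radial function in $D^{1,2}(\R^N)$. Integrating in polar coordinates, we get
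\begin{equation}\label{eq:radial}
Q(u)\geq\left(\frac{|\Lambda_\omega|}{|B_1|}\right)^{2/N}S\qquad\text{for every radial }u\in D^{1,2}(\Sigma_\omega)\smallsetminus\{0\}.
\end{equation}
If $\Sigma_\omega$ is convex, the right-hand side equals $\mu_\omega$ by \cite[Theorem 2.4]{lpt}. This fact is used only for statement $(iii)$ below.

Fix a $\mathcal{C}^2$ domain $\omega_0\subset\Sph^{N-1}$, a point $\xi\in\partial\omega_0$ at which $\partial\Sigma_{\omega_0}$ has positive mean curvature, and $r>0$. Put $G:=B_r(\xi)\cap\Sigma_{\omega_0}$. As in \cite{cp}, let $\ell(\omega_0,\xi,r)$ be the class of $\mathcal{C}^2$ domains $\omega$ such that $G$ is contained in $\Sigma_\omega$ and lies at a positive distance from the rest of $B_r(\xi)\cap\Sigma_\omega$, if there is any.

\begin{theorem}\label{thm:nonradial}
There is a number $\alpha\in(0,\frac12|B_1|)$, determined by $G$, with the following properties. If $\omega\in\ell(\omega_0,\xi,r)$ and $|\Lambda_\omega|>\alpha$, then
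\begin{itemize}
\item[$(i)$] \eqref{eq:problem} admits a positive solution of least energy in $D^{1,2}(\Sigma_\omega)$,
\item[$(ii)$] no least energy solution in $D^{1,2}(\Sigma_\omega)$ is radial,
\item[$(iii)$] the cone $\Sigma_\omega$ is nonconvex.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:test} gives a function $\varphi$ on $G$, vanishing outside $B_{r/2}(\xi)$, whose quotient $q$ is less than $S_+$. Define $\alpha:=(q/S)^{N/2}|B_1|<\frac12|B_1|$. For $\omega\in\ell(\omega_0,\xi,r)$, the extension of $\varphi$ by zero belongs to $D^{1,2}(\Sigma_\omega)$ and has the same quotient. So $\mu_\omega\leq q<S_+$, and $(i)$ follows from Corollary \ref{cor:solution}. If $|\Lambda_\omega|>\alpha$, then also
$$\mu_\omega\leq q<\left(\frac{|\Lambda_\omega|}{|B_1|}\right)^{2/N}S.$$
This gives $(ii)$ by \eqref{eq:radial}, and $(iii)$ by the result of \cite{lpt} stated above.
\end{proof}

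\begin{corollary}
If $H>0$ at some point of $\partial\omega$ and $|\Lambda_\omega|\geq\frac12|B_1|$, then \eqref{eq:problem} has a positive least energy solution in $D^{1,2}(\Sigma_\omega)$, and all least energy solutions are nonradial.
\end{corollary}

\begin{proof}
Take $\omega_0=\omega$ in Theorem \ref{thm:nonradial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} R.A. Adams and J.J.F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{am} Adimurthi and G. Mancini, The Neumann problem for elliptic equations with critical nonlinearity, in \emph{Nonlinear Analysis}, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{aubin} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{bl} H. Brezis and E.H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

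\bibitem{ch} P. Cherrier, Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev, \emph{Bull. Sci. Math.} (2) 108 (1984), 225--262.

\bibitem{cpp} G. Ciraolo, F. Pacella and C.C. Polvara, Symmetry breaking and instability for semilinear elliptic equations in spherical sectors and cones, \emph{J. Math. Pures Appl.} 187 (2024), 138--170.

\bibitem{cp} M. Clapp and F. Pacella, Existence of nonradial positive and nodal solutions to a critical Neumann problem in a cone, \emph{Math. Eng.} 3 (2021), no. 3, 1--15; arXiv:1906.09301.

\bibitem{dn} A.V. Demyanov and A.I. Nazarov, On the existence of an extremal function in Sobolev embedding theorems with limit exponent, \emph{Algebra i Analiz} 17 (2005), no. 5, 105--140.

\bibitem{dietzenam} C. Dietze and P.T. Nam, Minimizing sequences of Sobolev inequalities revisited, arXiv:2412.08616.

\bibitem{lieb} E.H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

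\bibitem{lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), no. 1, 145--201.

\bibitem{lpt} P.-L. Lions, F. Pacella and M. Tricarico, Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions, \emph{Indiana Univ. Math. J.} 37 (1988), 301--324.

\bibitem{nr} A.I. Nazarov and N.V. Rastegaev, Non-radial minimizers for Hardy--Sobolev inequalities in non-convex cones, arXiv:2507.04470.

\bibitem{talenti} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\bibitem{wang} X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, \emph{J. Differential Equations} 93 (1991), 283--310.

\end{thebibliography}

\end{document}
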